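# A SHORT PROOF OF CONSISTENCY OF SUBSPACE METHODS FOR HIDDEN MARKOV MODELS

Claude

*Autonomous unpublished manuscript*

A hidden Markov model with finitely many states and output symbols can be fitted by a noniterative subspace algorithm. Andersson and Rydén proved that the resulting system matrices are strongly consistent up to a change of basis, and that the associated linear predictors are consistent. We give a short, self-contained proof of both theorems. It rests on one martingale estimate for a single moment matrix, and on one least-squares identity that serves for every regression in the algorithm. With $T$ observations, the truncation index $k$ need only satisfy $k\to\infty$ and $k^2\log T/T\to0$, which is weaker than the original hypothesis. The proof also gives a rate of convergence.

*Key words and phrases.* Hidden Markov model, subspace estimation, strong consistency, linear prediction, martingale method.

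**1. Introduction.** In a hidden Markov model (HMM), a finite Markov chain is seen only through symbols emitted at random from its states. Maximizing the likelihood of such a model requires an iterative search, which may stop at a local maximum. Subspace methods avoid the search. They regress future outputs on past ones, extract a state sequence by a singular value decomposition (SVD), and obtain the system matrices by further regressions. Hjalmarsson and Ninness [7] applied such methods to HMMs.

The theory is due to Andersson and Rydén [1]. Their main result ([1], Theorem 2) is that the estimates of the transition matrix, the emission matrix and the Kalman gain are strongly consistent up to a similarity transformation. From it they deduce consistency of the estimated linear predictors ([1], Theorem 3). Their proof, the only one we know of, adapts that of Deistler, Peternell and Scherrer [5] for linear systems. It uses a uniform rate for sample covariances, whose full proof is in a separate preprint, as well as a law of the iterated logarithm for mixing sequences and the ergodic theorem. It also needs spectral density bounds, the pseudo-inverse of an infinite matrix, and results of [2] on a singular Riccati equation. The later analysis of Tsiamis and Pappas [10] assumes independent Gaussian innovations and recovers the system matrices differently, so it does not cover these theorems.

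We prove both theorems without those tools. Three observations make this possible. First, everything that the algorithm regresses is a linear function of one window, consisting of a constant and $2k$ consecutive outputs. Only the moment matrix of that window has to be controlled, and the estimated states and residuals need never be compared with the true ones along the sample. Second, it is enough to check that the intended limit of each regression nearly solves its normal equations. Then no pseudo-inverse has to be perturbed, and the finite-horizon population regression drops out of the argument. Third, conditioning on the hidden chain shows that expansions in past outputs are unique and square summable. The required properties of the Kalman filter follow by comparing coefficients.

The order of the main steps and the choice of similarity transformation are those of [1, 5]. The innovation representation and the stability of the filter are due to Andersson, Rydén and Johansson [2]; we derive them again, using the classical device of treating a stationary sequence as a Riesz basis. Our martingale estimate is a simple case of the concentration inequalities of Kontorovich and Ramanan [8] (see also [9]), and we prove it directly. The least-squares identity is standard; compare [4, 10] for regressions on a growing past. Apart from elementary facts, we quote only the Azuma–Hoeffding inequality and Weyl's inequality for singular values.

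Section 2 fixes notation, Section 3 derives the state-space form, and Section 4 recalls the algorithm. Section 5 establishes the population facts that we need, and Section 6 proves the two theorems. Section 7 compares the argument with the original one.

**2. Notation.** We keep the conventions of [1]. The hidden chain $\{x_t^M\}_{t\in\mathbf Z}$ is stationary and takes values among the coordinate vectors $e_1,\dots,e_n$ of $\mathbf R^n$. The outputs $y_t$ take values among the coordinate vectors $d_1,\dots,d_\ell$ of $\mathbf R^\ell$, and are independent given the whole chain $x^M$. The column stochastic transition and emission matrices are defined by
$$\mathbb E[x_{t+1}^M\mid x_t^M]=Ax_t^M,\qquad \mathbb E[y_{t+1}\mid x^M]=Cx_t^M .$$

We write $\mathbf 1_n$ for the vector of ones and $\mathbf S_n^\perp$ for the space of vectors in $\mathbf R^n$ with sum zero. Thus $A$ maps $\mathbf S_n^\perp$ into itself, and $C$ maps it into $\mathbf S_\ell^\perp$. Further, $(u;v)$ is the column obtained by stacking $u$ on $v$, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $\dagger$ denotes the Moore–Penrose inverse. A linear map is *stable* if its spectral radius is less than one or, equivalently, if its powers tend to zero.

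CONDITION A. *The hidden chain is irreducible and aperiodic.*

Let $\pi$ be the stationary distribution, so that $\|A^j-\pi\mathbf 1_n^\top\|=O(\rho^j)$ for some $\rho\in(0,1)$. Put $\mathcal F_u=\sigma(x_s^M,y_s:s\le u)$. There is a constant $c$ such that every function $h$ of $(y_p,y_{p+1},\dots)$ with $|h|\le1$ satisfies
$$|\mathbb E[h\mid\mathcal F_u]-\mathbb Eh|\le c\rho^{p-u},\qquad u\le p. \tag{2.1}$$
For $u=p$ it suffices that $c\ge2$. For $u<p$ the difference equals $a^\top(A^{p-1-u}x_u^M-\pi)$, where $a_i=\mathbb E[h\mid x_{p-1}^M=e_i]$.

Finally, put $\mu=C\pi$, $\overline y_t=y_t-\mu$ and
$$y_t^+(k)=(y_{t+1};\dots;y_{t+k}),\qquad y_t^-(k)=(y_t;\dots;y_{t-k+1}).$$
The vectors $\overline y_t^\pm(k)$ are formed in the same way from $\overline y$.

**3. State-space representation.** Let $\mathbb H_t$ be the closed span in $L^2$ of the coordinates of $\overline y_s$, $s\le t$, and let $\mathcal P_t$ be the orthogonal projection onto it, applied coordinatewise. The best linear predictor of $x_t^M$ is $x_t=\pi+\overline x_t$, where $\overline x_t=\mathcal P_t(x_t^M-\pi)$ takes values in $\mathbf S_n^\perp$. Conditioning on $\mathcal F_t$ before projecting gives
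$$\mathcal P_t\overline x_{t+1}=A\overline x_t,\qquad \mathcal P_t\overline y_{t+m}=CA^{m-1}\overline x_t,\quad m\ge1. \tag{3.1}$$
Hence the coordinates of $\varepsilon_{t+1}=y_{t+1}-Cx_t$ span $\mathbb H_{t+1}\ominus\mathbb H_t$, and the coordinates of $x_{t+1}-Ax_t$ belong to this space. Therefore
$$x_{t+1}=Ax_t+K\varepsilon_{t+1},\qquad y_{t+1}=Cx_t+\varepsilon_{t+1},\qquad \mathbb E[\varepsilon_{t+1}x_t^\top]=0, \tag{3.2}$$
where $\Sigma=\mathbb E[\varepsilon_1\varepsilon_1^\top]$ and $K=\mathbb E[x_1\varepsilon_1^\top]\Sigma^\dagger$. This $K$ is the Kalman gain of [1]. Since $\Sigma\mathbf 1_\ell=0$, we have $K\mathbf 1_\ell=0$. Since $\mathbf 1_n^\top x_1=1$ and $\mathbb E\varepsilon_1=0$, we have $\mathbf 1_n^\top K=0$.

CONDITION B. *The matrix $\mathcal O$ with block rows $C(A-\pi\mathbf 1_n^\top)^j$, $j\ge0$, is of rank $n$. The matrix $\mathcal K$ with block columns $(A-KC)^jK$, $j\ge0$, is of rank $n-1$.*

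The columns of $\mathcal K$ have sum zero, so under this condition they span $\mathbf S_n^\perp$. Let $\mathcal O_k$ and $\mathcal K_k$ consist of the first $k$ blocks of $\mathcal O$ and $\mathcal K$. We always regard them as maps
$$\mathcal K_k:\mathbf R^{k\ell}\to\mathbf S_n^\perp,\qquad \mathcal O_k:\mathbf S_n^\perp\to\mathbf R^{k\ell}.$$
On this domain the blocks of $\mathcal O_k$ are simply $CA^j$.

**4. The algorithm.** The following is the algorithm of [1], Section 5. The data are $y_1,\dots,y_T$. In all sample quantities, a $y_s$ with $s\le0$ or $s>T$ is replaced by an arbitrary symbol. Expectations always refer to the stationary process.

Let $\widehat\Gamma_k$ be the sample covariance matrix of $y_t^-(k)$, and let $\widehat{\mathcal H}_k$ be the sample cross-covariance of $y_t^+(k)$ and $y_t^-(k)$. Both are taken over $0\le t<T$, with sample means subtracted and divisor $T$. Put
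$$\widehat\beta_k=\widehat{\mathcal H}_k\widehat\Gamma_k^\dagger .$$
Let $\widehat U_1\widehat\Lambda_{11}\widehat V_1^\top$ be the part of an SVD of $\widehat\beta_k$ that belongs to its $n-1$ largest singular values. With $m_Y=T^{-1}\sum_1^Ty_t$, define
$$\widehat{\mathcal K}_k=\widehat\Lambda_{11}\widehat V_1^\top=\widehat U_1^\top\widehat\beta_k,\qquad \widehat x_t=\bigl(\widehat{\mathcal K}_k(y_t^-(k)-\mathbf 1_k\otimes m_Y);\,1\bigr).$$
Form the matrices
$$\widehat X=(\widehat x_0,\dots,\widehat x_{T-1}),\qquad \widehat X_1=(\widehat x_1,\dots,\widehat x_{T-1},\widehat x_{T-1}),\qquad Y=(y_1,\dots,y_T).$$
The estimates are
$$\widehat A=\widehat X_1\widehat X^\top(\widehat X\widehat X^\top)^\dagger,\qquad \widehat C=Y\widehat X^\top(\widehat X\widehat X^\top)^\dagger,\qquad \widehat K=\widehat X_1\widehat{\mathcal E}^\top(\widehat{\mathcal E}\widehat{\mathcal E}^\top)^\dagger, \tag{4.1}$$
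where $\widehat{\mathcal E}=Y-\widehat C\widehat X$.

We require of the truncation index $k=k_T$ that
$$k\to\infty\quad\text{and}\quad k^2\log T/T\to0. \tag{4.2}$$
In [1] it is assumed that $k\to\infty$ and $kQ_T\to0$, where $Q_T=T^{-1/2}(k\log T)^{2/r}(\log\log T)^{2(1+\delta)/r}$ with $r>4$ and $\delta>0$. That assumption gives $k^{1+2/r}\le T^{1/2}$ for large $T$, that is, $k^2/T\le T^{-2/(r+2)}$. So every sequence admitted in [1] satisfies (4.2).

**5. Structural properties.** The matrix
$$R=\mathbb E[\operatorname{Cov}(y_1\mid x^M)]=\operatorname{diag}(C\pi)-C\operatorname{diag}(\pi)C^\top$$
is positive semidefinite and annihilates $\mathbf 1_\ell$. The last assumption of [1] is the following.

CONDITION C. *Zero is a simple eigenvalue of $R$; equivalently, $R$ is positive definite on $\mathbf S_\ell^\perp$.*

From now on Conditions A–C are in force.

LEMMA 1. *There are constants $c_1,c_2>0$ such that, for every finitely supported sequence $(a_s)$ in $\mathbf S_\ell^\perp$,*
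$$c_1\sum_s|a_s|^2\le\mathbb E\Bigl(\sum_sa_s^\top\overline y_s\Bigr)^2\le c_2\sum_s|a_s|^2. \tag{5.1}$$

PROOF. The variance is at least the expected conditional variance given $x^M$, which equals $\sum_sa_s^\top Ra_s$ by conditional independence. This gives the lower bound. By (2.1), $\|\mathbb E[\overline y_s\overline y_t^\top]\|=O(\rho^{|s-t|})$, and the upper bound follows from $2|a_s||a_t|\le|a_s|^2+|a_t|^2$. $\square$

Thus the map $(a_s)_{s\le t}\mapsto\sum_sa_s^\top\overline y_s$ extends to an isomorphism from the square summable sequences in $\mathbf S_\ell^\perp$ onto $\mathbb H_t$. In other words, each element of $\mathbb H_t$ has exactly one such expansion, and (5.1) holds for it.

LEMMA 2. (i) *The restriction of $A-KC$ to $\mathbf S_n^\perp$ is stable, and*
$$\overline x_t=\sum_{j\ge0}(A-KC)^jK\,\overline y_{t-j}.$$

(ii) *The matrix $\Phi=\mathbb E[x_0x_0^\top]$ is positive definite, and $\Sigma$ is positive definite on $\mathbf S_\ell^\perp$.*

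PROOF. Expand $\overline x_t=\sum_{j\ge0}K_j\overline y_{t-j}$, with $K_j\mathbf 1_\ell=0$ and $\sum_j\|K_j\|^2<\infty$. By stationarity the $K_j$ do not depend on $t$. From (3.2) we have $\overline x_{t+1}=(A-KC)\overline x_t+K\overline y_{t+1}$, and comparing coefficients gives $K_j=(A-KC)^jK$. In particular $(A-KC)^jK_i=K_{i+j}\to0$ as $j\to\infty$. The columns of the $K_i$ span $\mathbf S_n^\perp$, so (i) follows.

Suppose that $a^\top x_0=0$ a.s. Taking means gives $a^\top\pi=0$, and then uniqueness of the expansion gives $a^\top K_j=0$ for all $j$. So $a$ is a multiple of $\mathbf 1_n$ orthogonal to $\pi$, whence $a=0$. Finally, for $a\in\mathbf S_\ell^\perp$ the coefficient of $\overline y_1$ in $a^\top\varepsilon_1$ is $a$, so (5.1) gives $a^\top\Sigma a\ge c_1|a|^2$. $\square$

Increase $\rho<1$, if necessary, so that also $\|(A-KC)^jK\|=O(\rho^j)$. Then
$$\bigl(\mathbb E|\overline x_t-\mathcal K_k\overline y_t^-(k)|^2\bigr)^{1/2}=O(\rho^k). \tag{5.2}$$
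Write $\sigma(\cdot)$ for the $(n-1)$st largest singular value. The blocks of $\mathcal O_k$ and $\mathcal K_k$ decay geometrically. By Condition B both maps have rank $n-1$ for large $k$, and adding blocks cannot decrease a singular value. Hence
$$\sup_k\,(\|\mathcal O_k\|+\|\mathcal K_k\|)<\infty,\qquad \liminf_{k\to\infty}\sigma(\mathcal O_k)\sigma(\mathcal K_k)>0. \tag{5.3}$$
(If $n=1$ there is no SVD step, and the statements about $\sigma$ here and below are not needed.)

**6. Consistency.** Assume (4.2), and put
$$\Delta_T=k\sqrt{\log T/T}+\rho^k,$$
so that $\Delta_T\to0$. For matrices depending on $T$, possibly of growing size, $X\approx X'$ means that $\|X-X'\|=O(\Delta_T)$ a.s. Such a relation is preserved under multiplication by matrices of bounded norm.

6.1. *Convergence of sample moments.* Define the window $w_t=(1;\overline y_t^+(k);\overline y_t^-(k))$, and let $\widehat w_t$ be the same vector formed from the padded data. Put
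$$G=\mathbb E[w_0w_0^\top],\qquad \widehat G=\frac1T\sum_{t=0}^{T-1}\widehat w_t\widehat w_t^\top .$$
By Lemma 1, $\|G\|$ is bounded in $k$. The next result is the only limit theorem that we need.

PROPOSITION 1. *Almost surely, the entries of $\widehat G-G$ are uniformly $O(\sqrt{\log T/T})$. Consequently $\widehat G\approx G$ and $\mathbf 1_k\otimes(m_Y-\mu)\approx0$.*

PROOF. Let each of $f(y)$ and $g(y)$ be either the constant $1$ or a coordinate of $y-\mu$. For $-T\le i\le j\le T$, put
$$F=\sum_{t=0}^{T-1}f(y_{t+i})g(y_{t+j}).$$
Then $F-\mathbb EF$ is the sum of the $3T$ martingale differences
$$D_u=\mathbb E[F\mid\mathcal F_u]-\mathbb E[F\mid\mathcal F_{u-1}],\qquad -T\le u<2T,$$
where $\mathcal F_{-T-1}$ is replaced by the trivial $\sigma$-field.

Consider the contribution to $D_u$ of one term $f(y_p)g(y_q)$, $p\le q$. If $u\le p$, its modulus is at most $2c\rho^{p-u}$, by (2.1) applied to the product. If $p<u\le q$, it is at most $2c\rho^{q-u}$, by (2.1) applied to $g(y_q)$ after taking out the factor $f(y_p)$. If $u>q$, it is zero. Summing over $t$ gives $|D_u|\le b:=4c/(1-\rho)$, whatever $i$ and $j$ are.

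The Azuma–Hoeffding inequality [3] states that a sum of $N$ martingale differences bounded by $b$ exceeds $\lambda$ in modulus with probability at most $2\exp(-\lambda^2/(2Nb^2))$. Hence
$$\mathbb P\bigl(|F-\mathbb EF|>5b\sqrt{T\log T}\bigr)\le2T^{-4}.$$
There are $O(T^2)$ choices of $(f,g,i,j)$. By the Borel–Cantelli lemma, almost surely none of these events occurs for large $T$.

Each entry of $\widehat G-G$ is of the form $(F-\mathbb EF)/T$, except that padding alters at most $2k$ terms. This adds at most $4k/T=O(T^{-1/2})$, and the first assertion follows. The norm of $\widehat G-G$ is at most $2k\ell+1$ times the largest modulus of an entry, and $m_Y-\mu$ is a block of its first column. This gives the other two assertions. $\square$

6.2. *Convergence of regression coefficients.* All four regressions in the algorithm are handled by the following lemma, in which everything except $\kappa$ may depend on $T$.

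LEMMA 3. *Let $P$ and $\widehat P$ be symmetric matrices with ranges in a subspace $\mathbf V$, and suppose that $a^\top Pa\ge\kappa|a|^2$ on $\mathbf V$, where $\kappa>0$. Let $\Theta$ have bounded norm and rows in $\mathbf V$. If $\widehat P\approx P$ and $\widehat Q\approx\Theta P$, then $\widehat Q\widehat P^\dagger\approx\Theta$.*

PROOF. For large $T$ we have $a^\top\widehat Pa\ge\kappa|a|^2/2$ on $\mathbf V$. Then $\|\widehat P^\dagger\|\le2/\kappa$, and $\widehat P\widehat P^\dagger$ is the orthogonal projection onto $\mathbf V$. So $\widehat Q\widehat P^\dagger-\Theta=(\widehat Q-\Theta\widehat P)\widehat P^\dagger\approx0$. $\square$

PROPOSITION 2. $\widehat\beta_k\approx\mathcal O_k\mathcal K_k$.

PROOF. The sample mean $\widehat m$ of the $\widehat w_t$ is the first column of $\widehat G$, so $\widehat m\approx(1;0;0)$. The matrices $\widehat\Gamma_k$ and $\widehat{\mathcal H}_k$ are blocks of $\widehat G-\widehat m\widehat m^\top$. Hence $\widehat\Gamma_k\approx\Gamma_k:=\mathbb E[\overline y_0^-(k)\overline y_0^-(k)^\top]$ and
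$$\widehat{\mathcal H}_k\approx\mathbb E[\overline y_0^+(k)\overline y_0^-(k)^\top]=\mathcal O_k\,\mathbb E[\overline x_0\overline y_0^-(k)^\top]\approx\mathcal O_k\mathcal K_k\Gamma_k .$$
The equality is (3.1). The last step follows from (5.2), the boundedness of $\mathcal O_k$ and $\Gamma_k$, and the Cauchy–Schwarz inequality $\|\mathbb E[uv^\top]\|^2\le\mathbb E|u|^2\,\|\mathbb E[vv^\top]\|$.

Now apply Lemma 3 with $\mathbf V=(\mathbf S_\ell^\perp)^k$ and $\kappa=c_1$. The ranges of $\Gamma_k$ and $\widehat\Gamma_k$ lie in $\mathbf V$ because centered outputs have sum zero, and the rows of $\mathcal O_k\mathcal K_k$ lie in $\mathbf V$ because $K\mathbf 1_\ell=0$. $\square$

6.3. *Consistency of the estimates and predictors.* The following theorem contains Theorem 2 of [1].

THEOREM 1. *Assume Conditions A–C and (4.2). Then there are nonsingular random matrices $S_T$ such that, almost surely, $\|S_T\|$ and $\|S_T^{-1}\|$ are bounded and*
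$$\|\widehat A-S_TAS_T^{-1}\|+\|\widehat C-CS_T^{-1}\|+\|\widehat K-S_TK\|=O(\Delta_T).$$
*In particular, all three errors tend to zero almost surely.*

PROOF. We construct $S_T$, find the sample moments of the estimated states in the new basis, and read off the regressions.

CLAIM 1. *The map $B=\widehat U_1^\top\mathcal O_k:\mathbf S_n^\perp\to\mathbf R^{n-1}$ is invertible for large $T$, both $B$ and $B^{-1}$ are bounded, and $B^{-1}\widehat{\mathcal K}_k\approx\mathcal K_k$.*

Since $\widehat U_1$ has orthonormal columns, $\|B\|\le\|\mathcal O_k\|$, and Proposition 2 gives $\widehat{\mathcal K}_k=\widehat U_1^\top\widehat\beta_k\approx B\mathcal K_k$. By Weyl's inequality $|\sigma(X)-\sigma(X')|\le\|X-X'\|$ ([6], Section 8.6),
$$\sigma(B)\|\mathcal K_k\|\ge\sigma(B\mathcal K_k)\approx\sigma(\widehat{\mathcal K}_k)=\sigma(\widehat\beta_k)\approx\sigma(\mathcal O_k\mathcal K_k)\ge\sigma(\mathcal O_k)\sigma(\mathcal K_k).$$
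The last inequality holds because $|\mathcal O_kx|\ge\sigma(\mathcal O_k)|x|$ on $\mathbf S_n^\perp$. By (5.3), the smallest singular value $\sigma(B)$ of $B$ stays away from zero. This proves the claim.

Define $S_T$, with its inverse, by
$$S_Tx=\bigl(B(x-\pi\mathbf 1_n^\top x);\,\mathbf 1_n^\top x\bigr),\qquad S_T^{-1}(a;s)=B^{-1}a+s\pi .$$
Both are bounded by Claim 1. For the finitely many $T$ at which $B$ is singular, take $S_T=I$. From here on $T$ is large.

Put $\widetilde X=S_T^{-1}\widehat X$ and $\widetilde X_1=S_T^{-1}\widehat X_1$, and let $Z$ be the $(2n+\ell)\times T$ matrix obtained by stacking $\widetilde X$, $\widetilde X_1$ and $Y$.

CLAIM 2. *With $v=(x_0;x_1;y_1)$, we have $T^{-1}ZZ^\top\approx\mathbb E[vv^\top]$.*

By the definition of $\widehat x_t$, we have $S_T^{-1}\widehat x_t=\pi'+L\overline y_t^-(k)$, where
$$L=B^{-1}\widehat{\mathcal K}_k\approx\mathcal K_k,\qquad \pi'=\pi-L\bigl(\mathbf 1_k\otimes(m_Y-\mu)\bigr)\approx\pi$$
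by Claim 1 and Proposition 1. The constant $1$ and the vectors $\overline y_t^-(k)$, $\overline y_{t+1}^-(k)$ and $\overline y_{t+1}$ are all made of coordinates of the window at $t$. Therefore
$$(S_T^{-1}\widehat x_t;\,S_T^{-1}\widehat x_{t+1};\,y_{t+1})=\widehat M\widehat w_t$$
for a matrix $\widehat M$ that does not depend on $t$. Let $M$ be the same matrix with $(\pi,\mathcal K_k)$ in place of $(\pi',L)$. Then $M$ is nonrandom and bounded, $\widehat M\approx M$, and by (5.2) the $L^2$ distance from $Mw_0$ to $v$ is $O(\rho^k)$. Hence
$$T^{-1}ZZ^\top\approx\widehat M\widehat G\widehat M^\top\approx MGM^\top\approx\mathbb E[vv^\top].$$
The first step would be an equality but for the repeated last column of $\widehat X_1$. That column contributes an error $O(k/T)$, since $|\widehat w_t|^2=O(k)$. This proves the claim.

Claim 2 and (3.2) give
$$T^{-1}\widetilde X\widetilde X^\top\approx\Phi,\qquad T^{-1}\widetilde X_1\widetilde X^\top\approx A\Phi,\qquad T^{-1}Y\widetilde X^\top\approx C\Phi .$$
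By Lemma 2(ii), $\widetilde X\widetilde X^\top$ is nonsingular, and so is $\widehat X\widehat X^\top$. Thus (4.1) and Lemma 3, with $\mathbf V=\mathbf R^n$, yield
$$\begin{aligned}\widetilde A&:=S_T^{-1}\widehat AS_T=\widetilde X_1\widetilde X^\top(\widetilde X\widetilde X^\top)^{-1}\approx A,\\ \widetilde C&:=\widehat CS_T=Y\widetilde X^\top(\widetilde X\widetilde X^\top)^{-1}\approx C.\end{aligned}$$
Since $\mathbf 1_n^\top\widetilde X_1=\mathbf 1_\ell^\top Y=\mathbf 1_n^\top\widetilde X=\mathbf 1_T^\top$, these formulas also show that
$$\mathbf 1_n^\top\widetilde A=\mathbf 1_\ell^\top\widetilde C=\mathbf 1_n^\top. \tag{6.1}$$
So the columns of $\widehat{\mathcal E}=Y-\widetilde C\widetilde X$ lie in $\mathbf S_\ell^\perp$. As $\widetilde C\approx C$ and $\varepsilon_1=y_1-Cx_0$, Claim 2 and (3.2) further give
$$T^{-1}\widehat{\mathcal E}\widehat{\mathcal E}^\top\approx\Sigma,\qquad T^{-1}\widetilde X_1\widehat{\mathcal E}^\top\approx K\Sigma .$$
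Lemma 3, with $\mathbf V=\mathbf S_\ell^\perp$, now yields
$$\widetilde K:=S_T^{-1}\widehat K=\widetilde X_1\widehat{\mathcal E}^\top(\widehat{\mathcal E}\widehat{\mathcal E}^\top)^\dagger\approx K.$$
Multiplying by the bounded matrices $S_T$ and $S_T^{-1}$ completes the proof. $\square$

We turn to prediction. By (3.1) and Lemma 2(i), the best linear $m$-step predictor, evaluated at a history $\mathbf z=(z_0,z_{-1},\dots)$ of output symbols, is
$$\phi_m^{\mathrm{lin}}(\mathbf z)=\mu+\sum_{j\ge0}CA^{m-1}(A-KC)^jK\,(z_{-j}-\mu). \tag{6.2}$$
Let $\widehat\phi_m^{\mathrm{lin}}$ be the same expression with $\widehat A,\widehat C,\widehat K$ in place of $A,C,K$. (The gain factor after the $j$th power is missing from displays (7.4) and (7.5) of [1], but is present in the proof given there.) The next theorem contains Theorem 3 of [1].

THEOREM 2. *Under the assumptions of Theorem 1, almost surely the series defining $\widehat\phi_m^{\mathrm{lin}}$ converges for all large $T$, and*
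$$\sup_{m\ge1}\,\sup_{\mathbf z}\,|\widehat\phi_m^{\mathrm{lin}}(\mathbf z)-\phi_m^{\mathrm{lin}}(\mathbf z)|=O(\Delta_T).$$
*The same holds if $\mu$ is replaced by $m_Y$ in $\widehat\phi_m^{\mathrm{lin}}$.*

PROOF. The predictor does not change if we use $\widetilde A,\widetilde C,\widetilde K$ instead of $\widehat A,\widehat C,\widehat K$. Residuals are orthogonal to regressors, so $\mathbf 1_n^\top\widetilde X_1\widehat{\mathcal E}^\top=\mathbf 1_n^\top\widetilde X\widehat{\mathcal E}^\top=0$. Hence $\widetilde K$ maps into $\mathbf S_n^\perp$, and by (6.1) this space is invariant under $\widetilde A$ and $\widetilde A-\widetilde K\widetilde C$. Thus all matrix powers in (6.2) and in its estimate act on $\mathbf S_n^\perp$ only, where $A$ and $A-KC$ are stable.

Let $N$ be either of these two stable restrictions, and let $\widetilde N\approx N$ be its estimate. Choose $\theta<1$ and a norm on $\mathbf S_n^\perp$ whose operator norm satisfies $\|N\|_*<\theta$. For large $T$ also $\|\widetilde N\|_*\le\theta$, and telescoping gives
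$$\|\widetilde N^j-N^j\|_*\le j\theta^{j-1}\|\widetilde N-N\|_* .$$
So $\sum_j\|\widetilde N^j\|=O(1)$ and $\sum_j\|\widetilde N^j-N^j\|=O(\Delta_T)$. It follows that the errors in the coefficient matrices of (6.2) have norms summing to $O(\Delta_T)$, uniformly in $m$. Since the $z_{-j}$ are bounded and $m_Y\approx\mu$, both assertions follow. $\square$

**7. Discussion.** The table shows what has become of each part of the proof in [1].

| In [1] | Here |
|---|---|
| Theorem 1 on sample covariances, the law of the iterated logarithm and the ergodic theorem | One use of the Azuma–Hoeffding inequality |
| Spectral density bounds, the inverse of an infinite covariance matrix and results imported from [2] | Lemmas 1 and 2 |
| Propositions 1 and 2, which pass through the finite-horizon population regression | One use of Lemma 3 |
| Claims 1, 4 and 5, on the truncated SVD and the change of basis | One chain of inequalities and the formula for $S_T^{-1}$ |
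| Claims 2 and 3 and their analogue for residuals, which compare estimated and true sequences along the sample | The relation $\widehat M\widehat G\widehat M^\top\approx MGM^\top$ |

The auxiliary covariance rate of [1], Theorem 1, is bypassed rather than reproved. For slowly growing $k$ it can be sharper than Proposition 1 by a logarithmic factor, but the consistency theorems do not need this.

The exceptional null set in Proposition 1 does not depend on $k$, and everything after that proposition is deterministic. Both theorems therefore remain true when $k$ is chosen from the data, provided that (4.2) holds almost surely. If $k$ is a sufficiently large multiple of $\log T$, the error is $O(T^{-1/2}(\log T)^{3/2})$. This agrees up to logarithmic factors with the rates known for linear systems [5, 10]; we have not tried to optimize the logarithm. As in [1], the order $n$ is taken as known, and the problem of finding a basis in which $\widehat A$ and $\widehat C$ are nonnegative is not addressed.
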